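\documentclass[10pt]{amsart}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Fix}{\mathord{\rm Fix}}
\newcommand{\NC}{^{\rm NC}}
\newcommand{\NN}{^{\rm NN}}

\title[A short proof of a bijection between NC and NN partitions]
{A short proof of the type-preserving bijection between noncrossing
and nonnesting partitions of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Fink and Iriarte Giraldo that
matches the noncrossing and nonnesting partitions of a classical
reflection group while preserving type. In every case the bijection is
one application of the type~$A$ bijection, to a word with a prefix.
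\end{abstract}

\maketitle

\section{Introduction and background}

Many families of objects are counted by the Catalan number of a Weyl
group~$W$. In two of them, each member determines an intersection of
reflecting hyperplanes, whose $W$-orbit is called its {\em type}:
\begin{itemize}
\item the {\em noncrossing partitions} $NC(W)$, studied in type~$A$ by
Kreweras~\cite{Kreweras} and defined in general by Bessis~\cite{Bessis}
and by Brady and Watt~\cite{BW}; and
\item the {\em nonnesting partitions} $NN(W)$ of Postnikov
\cite[Remark~2]{Reiner}.
\end{itemize}

Athanasiadis~\cite{Ath} found a type-preserving bijection between the two
in type~$A$, and Athanasiadis and Reiner~\cite{AR} showed that they are
equidistributed by type for every~$W$. Fink and Iriarte
Giraldo~\cite{FI} extended the bijection to all classical groups and
characterised it by one list of conditions. This is
Theorem~\ref{th:main} below. Their proof constructs bijections in types
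$A$, $C$, $B$ and~$D$ in turn, by means of statistics adapted to each.
It then translates the statistics into the conditions of the theorem,
with five subcases in type~$D$.

Kim~\cite{Kim} later obtained different type-preserving bijections in
types $B$, $C$ and~$D$, from models for each family by type~$A$
partitions with marked blocks. The bijections of Mamede~\cite{Mamede},
Conflitti and Mamede~\cite{CM} and Rubey and Stump~\cite{RS} preserve
openers and closers instead of type. Armstrong, Stump and
Thomas~\cite{AST} gave a uniformly defined bijection for all Weyl groups,
which intertwines two cyclic actions.

We prove Theorem~\ref{th:main} for the four families at once. We write a
partition as a word in signed letters, and show that it is nonnesting, or
noncrossing, exactly when this word with an explicit prefix is so in the
sense of type~$A$. The conditions of the theorem then say that one
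should change the prefix and apply the type~$A$ bijection. Since the
prefix carries the signs, there are no half blocks to pair up afterwards,
no intermediate statistics to translate, and no need to know which values
such statistics can take.

Several ingredients are borrowed. Lemma~\ref{lem:A} is Athanasiadis'
bijection, and its proof is the ``dot by dot'' argument of~\cite{FI}. Our
prefix is a signed version of the fictive elements with which that
argument is started in type~$C$. Merging the two central blocks in
type~$D$ is a device used in both \cite{FI} and~\cite{Kim}. The only
substantial result that we quote is the standard planar model of $NC(W)$,
Theorem~\ref{th:planar}, which is also taken as known in those papers.
Nonnesting partitions are treated directly from the root poset.

The rest of this section defines the partitions (\S\ref{ssec:uniform}),
their words (\S\ref{ssec:words}) and the planar model
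(\S\ref{ssec:planar}). Section~\ref{sec:bij} states the theorem, recalls
type~$A$, establishes the two prefix criteria and deduces the theorem
from them.

\subsection{Uniform noncrossing and nonnesting partitions}
\label{ssec:uniform}

Let $W$ be one of $A_{n-1}$, $B_n$, $C_n$, $D_n$, acting on
$\mathbb R^n$. The simple roots are $e_2-e_1,\ldots,e_n-e_{n-1}$, together
with $e_1$ in type~$B$, $2e_1$ in type~$C$ and $e_1+e_2$ in type~$D$.
A {\em flat} is an intersection of reflecting hyperplanes in
$\mathbb R^n$. Put
$$I=\{2,\ldots,n\}\ \mbox{ in type $D$},\qquad
I=\{1,\ldots,n\}\ \mbox{ otherwise}.$$

The {\em root poset} is the set of positive roots, with $\alpha\le\beta$
when $\beta-\alpha$ is a nonnegative combination of simple roots. Set
$e_{-k}=-e_k$ and $e_0=0$. Each positive root is uniquely of the form
$e_j-e_i$ with $j\in I$ and $-j\le i<j$, and expanding in simple roots
gives
\begin{equation}\label{eq:order}
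e_j-e_i\le e_l-e_k\quad\Longleftrightarrow\quad k\le i\ \mbox{ and }\ j\le l,
\end{equation}
where in type~$D$ the indices $1$ and $-1$ count as incomparable.

\begin{definition}
$NN(W)$ is the set of antichains of the root poset. For $x\in NN(W)$ we
put $\Fix(x)=\bigcap_{\alpha\in x}\alpha^\perp$, and call this a
{\em nonnesting flat}.
\end{definition}

Let $l_T(x)$ be the least number of reflections with product $x\in W$.
Fix the Coxeter element $c$ equal to $(1\ \ldots\ n)$ in type~$A$, to
$(1\ \ldots\ n\ {-1}\ \ldots\ {-n})$ in types $B$ and~$C$, and to
$(1\ {-1})(2\ \ldots\ n\ {-2}\ \ldots\ {-n})$ in type~$D$.

\begin{definition}
$NC(W)$ is the set of $x\in W$ with $l_T(x)+l_T(x^{-1}c)=l_T(c)$. The
fixed space $\Fix(x)\subseteq\mathbb R^n$ of such an $x$ is a
{\em noncrossing flat}.
\end{definition}

\subsection{Classical partitions as words}\label{ssec:words}

A flat $X$ is cut out by equations which make two coordinates equal or
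opposite, or make one vanish. So it has a unique basis of vectors with
entries in $\{0,1,-1\}$, disjoint supports and first nonzero entry~$1$.
The position of that entry is the {\em leading position} of the vector.
A basis vector is {\em switching} if it has an entry~$-1$. Number the
basis $b_1,\ldots,b_d$ by taking first the switching vectors, by
increasing leading position, and then the others, by decreasing leading
position.

\begin{definition}
The {\em word} of $X$ is the vector $w=b_1+2b_2+\cdots+d\,b_d$, read as a
sequence of {\em letters} $w_1\cdots w_n$. A positive letter $k$ is
{\em switching} or {\em nonswitching} according as $b_k$ is.
\end{definition}

We write $\bar k$ for $-k$, and a bar over a word negates each letter.
The word determines the flat. If we give $i$ the letter $w_i$ and $-i$ the
letter $\bar w_i$, the sets of elements with a common letter are the
{\em blocks} of the classical partition of $\{\pm1,\ldots,\pm n\}$
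associated with~$X$.

The following notation is used throughout. Let $v$ be the part of $w$ in
positions~$I$, still indexed by~$I$. Let $z=w_1$ in type~$D$ and $z=0$
otherwise. Let $s_1<\cdots<s_t$ be the switching letters other than~$z$.
They first occur in $v$ in this order, each before its negative.

\begin{definition}
A {\em core} of $w$ is a word $Z$ which lists once each, in any order,
those of the letters $z,\bar z$ that occur in~$v$. The flat and its word
are {\em centred} if $z=0$ or the letter $0$ does not occur in~$w$.
\end{definition}

Outside type~$D$, every flat is centred and has just one core, which is
$0$ or empty. In type~$D$ there are two cores if $z\ne0$ and both $z$ and
$\bar z$ occur in $v$, and one otherwise.

\subsection{Classical noncrossing and nonnesting partitions}
\label{ssec:planar}

An {\em edge} of a word joins two successive occurrences of the same
letter. A word is {\em nonnesting} if it has no edges $(i,l)$, $(j,k)$
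with $i<j<k<l$, and {\em noncrossing} if it has no edges $(i,k)$, $(j,l)$
with $i<j<k<l$. Equivalently, a noncrossing word is one with no subword
$abab$ where $a\neq b$. Subwords need not be consecutive.

Label the vertices of a regular polygon in cyclic order by the elements
$-i$ and then the elements $i$, with $i$ increasing through $I$ both
times. The letters around the polygon then read $\bar v\,v$. In type~$D$
give the centre both labels $\pm1$. The {\em hull} of a block is the
convex hull of its points.

\begin{theorem}\label{th:planar}
The map $\Fix$ is injective on $NC(W)$. A flat is noncrossing if and only
if the hulls of its blocks are pairwise disjoint, except that in type~$D$
the hulls of the blocks of $1$ and $-1$ may meet in the centre alone.
\end{theorem}

This is due to Biane~\cite{Biane} in type~$A$, to Bessis~\cite{Bessis}
and Brady and Watt~\cite{BW} in types $B$ and~$C$, where the model is
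Reiner's~\cite{Reiner}, and to Athanasiadis and Reiner~\cite[\S3]{AR} in
type~$D$. The cases are collected in \cite[\S3]{Reading}.

\section{The bijection for classical groups}\label{sec:bij}

\subsection{The central theorem}\label{ssec:theorem}

We use the notation of~\cite[\S2.1]{FI}. Let $E=\{e_1,\ldots,e_n\}$. For
$u\in\{0,1,-1\}^n$, let $\#(u,\varepsilon)$ count the entries of $u$ equal
to~$\varepsilon$, and let $\underline u$ be the set of integer vectors
that are lexicographically at most~$u$.

Let $x$ belong to $NN(W)$ or $NC(W)$. Write $\Gamma_x$ for the number of
coordinates that vanish identically on $\Fix(x)$. For $i=1,\ldots,n$ in
turn, take the $u_i\in\{0,1,-1\}^n\cap\Fix(x)$ for which the entrywise
absolute value of $e_i-u_i$ is lexicographically least. If $u_i$ is
linearly independent of the vectors kept so far, keep $-u_i$ when $u_i$
has an entry $-1$, and keep $u_i$ when it has none. Write $\Omega_x$ for
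the set of vectors kept.

\begin{theorem}[Fink and Iriarte Giraldo]\label{th:main}
For each $x\in NN(W)$ there is exactly one $y\in NC(W)$, and for each
$x\in NC(W)$ there is exactly one $y\in NN(W)$, such that
$\Gamma_x=\Gamma_y$ and some bijection $\sigma:\Omega_x\to\Omega_y$
satisfies, for all $u\in\Omega_x$,
\begin{enumerate}
\item $\#(u,1)=\#(\sigma(u),1)$ and $\#(u,-1)=\#(\sigma(u),-1)$;
\item $|\underline u\cap E|=|\underline{\sigma(u)}\cap E|$;
\item $|\underline u\cap\Omega_x|=|\underline{\sigma(u)}\cap\Omega_y|$;
\item if $\#(u,-1)>1$ and $\#(u,1)>0$, then the product of the first two
nonzero entries of $u$ differs from that of~$\sigma(u)$.
\end{enumerate}
This correspondence is a type-preserving bijection between $NN(W)$
and~$NC(W)$.
\end{theorem}

These conditions are easier to read on words. Call two flats, or their
words, {\em equivalent} if the words are rearrangements of each other and
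each nonswitching letter first occurs at the same position in both. Let
$w|_k$ be the subword formed by all the letters $k$ and $\bar k$ of~$w$.

\begin{lemma}\label{lem:read}
Let $w$ and $w'$ be the words of $\Fix(x)$ and $\Fix(y)$. Then $x$ and $y$
satisfy the conditions of Theorem~\ref{th:main} if and only if $w$ and
$w'$ are equivalent and
\begin{itemize}
\item[$(*)$] whenever $w$ contains a letter $k>0$ at least twice and also
contains $\bar k$, the second letters of $w|_k$ and $w'|_k$ differ.
\end{itemize}
\end{lemma}

\begin{proof}
The candidates for $u_i$ are the sums $\sum_k\varepsilon_kb_k$ with
$\varepsilon_k\in\{0,1,-1\}$. The supports are disjoint, so each
$\varepsilon_k$ is optimised separately, and its value is decided at the
leading position of $b_k$: it is $1$ if that position is $i$, and $0$
otherwise. Hence $\Omega_x$ consists of the $-b_k$ for switching $k$ and
the $b_k$ for nonswitching~$k$, and this set increases lexicographically
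with~$k$.

So (3) says that $\sigma$ sends the $k$th vector to the $k$th vector.
Then (1) and $\Gamma_x=\Gamma_y$ say that $w'$ is a rearrangement of~$w$.
The number $|\underline u\cap E|$ is $0$ if $k$ is switching, and is
$n+1-p$ if $k$ is nonswitching and first occurs at~$p$. So (2) completes
the definition of equivalence. Finally, the product in~(4) is the sign of
the second letter of~$w|_k$.
\end{proof}

\begin{definition}
The two {\em prefixes} belonging to a core $Z$ of $w$ are
\begin{align*}
P\NC_Z&=\bar s_1\cdots\bar s_t\;Z\;s_t\cdots s_1,\\
P\NN_Z&=\begin{cases}
s_1\cdots s_t\;Z\;\bar s_t\cdots\bar s_1&\mbox{in type $C$},\\
s_1\cdots s_t\;\bar s_t\cdots\bar s_1\;Z&\mbox{otherwise}.
\end{cases}
\end{align*}
\end{definition}

Each lists, once, every letter of $v$ that is $z$, $\bar z$, $s_k$
or~$\bar s_k$. In type~$A$ both are empty. The bijection will replace
$P\NN_Z$ by $P\NC_Z$ and make the resulting word noncrossing without
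moving any first occurrence.

\begin{example}
In $D_{10}$, the antichain
$$x=\{e_4+e_2,\ e_5-e_1,\ e_6+e_1,\ e_7-e_3,\ e_8-e_5,\ e_9-e_6,\
e_{10}-e_9\}$$
has the word $1\,2\,3\,\bar2\,1\,\bar1\,3\,1\,\bar1\,\bar1$. Here $z=1$,
$t=1$ and $s_1=2$. With $Z=1\,\bar1$, the nonnesting word $P\NN_Zv$ and
its noncrossing partner are
$$2\,\bar2\,1\,\bar1\mid 2\,3\,\bar2\,1\,\bar1\,3\,1\,\bar1\,\bar1
\qquad\mbox{and}\qquad
\bar2\,1\,\bar1\,2\mid 2\,3\,3\,\bar1\,\bar1\,\bar1\,1\,1\,\bar2 .$$
So $\Fix(y)$ has the word $1\,2\,3\,3\,\bar1\,\bar1\,\bar1\,1\,1\,\bar2$.
\end{example}

\subsection{Type $A$}\label{ssec:A}

\begin{lemma}\label{lem:A}
Among the rearrangements of a word that keep the first occurrence of each
letter at its position, exactly one is nonnesting and exactly one is
noncrossing.
\end{lemma}

\begin{proof}
Fill the remaining positions from left to right. Such a position $j$ must
receive an {\em open} letter, one that occurs before $j$ and has copies
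left. The number of copies left of the letters occurring before $j$ does
not depend on our earlier choices, and it is positive for the original
word. So we never get stuck.

Each open letter has an edge from its last occurrence before $j$ to a
position $j$ or later. The edge of the letter chosen at $j$ is nested under
the edges of the open letters seen less recently, and crosses the edges of
those seen more recently. Every nesting or crossing arises in this way.
So the result is nonnesting exactly when we always choose the open letter
seen least recently, and noncrossing exactly when we always choose the one
seen most recently.
\end{proof}

A prefix controls the order of the letters after it, as follows.

\begin{lemma}\label{lem:order}
Let $P$ be a word without repeated letters, and let $a$ and $b$ be letters
of a word $u$ such that $a$ precedes $b$ in~$P$. If $Pu$ is nonnesting,
then the subword of $u$ formed by all its $a$'s and $b$'s begins
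with~$ab$. If $Pu$ is noncrossing, then in $u$ every $b$ precedes
every~$a$.
\end{lemma}

\begin{proof}
Consider the edge from $P$ to the first $b$ of~$u$. If no $a$ of $u$
precedes this $b$, the edge is nested under another. If two or more do,
another edge is nested under it. For the second claim, a subword $ab$ of
$u$ would give $abab$ in~$Pu$.
\end{proof}

\subsection{The nonnesting prefix}\label{ssec:NN}

\begin{proposition}\label{prop:NN}
The map $\Fix$ is injective on $NN(W)$. A flat is nonnesting if and only
if it is centred and $P\NN_Zv$ is nonnesting for some core~$Z$.
\end{proposition}

\begin{proof}
There are three kinds of positive root: {\em differences} $e_j-e_i$ with
$i<j$ in~$I$, which we draw as edges $(i,j)$; {\em sums} $e_q+e_p$ with
$p<q$ in~$I$; and {\em central roots} with an index $r\in I$, of the form
$e_r$ in type~$B$, $2e_r$ in type~$C$, and $e_r-e_1$ or $e_r+e_1$ in
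type~$D$. By~\eqref{eq:order}, a set of positive roots is an antichain if
and only if
\begin{itemize}
\item[(a)] its sums can be numbered $e_{q_k}+e_{p_k}$ so that
$p_1<\cdots<p_m<q_m<\cdots<q_1$;
\item[(b)] it has at most one central root of each form, and for all $k$
their indices satisfy $p_k<r<q_k$ in type~$C$ and $q_k<r$ in types $B$
and~$D$;
\item[(c)] its differences have distinct left ends, have distinct right
ends and do not nest, and their right ends exceed every $p_k$, $q_k$
and~$r$.
\end{itemize}

Given a centred flat with word $w$, let $x(w)$ consist of
\begin{itemize}
\item the edges of $v$, as differences;
\item the sums $e_{q_k}+e_{p_k}$, where $p_k$ and $q_k$ are the first
occurrences of $s_k$ and $\bar s_k$;
\item the central roots orthogonal to $w$ whose index is the first
occurrence in $v$ of $z$ or of~$\bar z$.
\end{itemize}
These roots cut out the flat. (If $z=0$ in type~$D$, then $0$ does occur
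in~$v$, since no flat of $D_n$ has exactly one vanishing coordinate.) For
$x(w)$, conditions (a) and~(b) say that, for some core $Z$, the letters of
$P\NN_Z$ first occur in $v$ in the order of that prefix. In other words,
the edges of $P\NN_Zv$ leaving the prefix do not nest one another.
Condition~(c) says that no edge of $v$ is nested under an edge
of~$P\NN_Zv$. Thus $x(w)$ is an antichain exactly when some $P\NN_Zv$ is
nonnesting.

It remains to show that if $x$ is an antichain and $w$ is the word of
$\Fix(x)$, then $w$ is centred and $x=x(w)$. By~(c), the differences in
$x$ divide $I$ into increasing paths, possibly single points, and each
$p_k$, $q_k$ and $r$ begins a path. By (a) and~(b) these paths are
distinct, except that $e_r-e_1$ and $e_r+e_1$ may have the same index.
Now $\Fix(x)$ consists of the vectors that are constant on each path,
take opposite values at $p_k$ and $q_k$, and are orthogonal to the central
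roots in~$x$. So each path is the set of positions of one letter of~$v$.
The paths beginning at $p_k$ and $q_k$ carry $s_k$ and $\bar s_k$, and
those beginning at central indices are the ones carrying $z$ or~$\bar z$.
In type~$D$ the letter $0$ arises only from a pair $e_r\pm e_1$, and then
$z=0$. Hence $w$ is centred and $x=x(w)$.
\end{proof}

\subsection{The noncrossing prefix}\label{ssec:NC}

\begin{proposition}\label{prop:NC}
A flat is noncrossing if and only if it is centred and $P\NC_Zv$ is
noncrossing for some core~$Z$.
\end{proposition}

\begin{proof}
The hull of the block with letter $0$ contains the centre, so by
Theorem~\ref{th:planar} a noncrossing flat is centred. Take a centred
flat. Let $u$ be $v$ with $z$ and $\bar z$ changed to~$0$, and let
$Q=\bar s_1\cdots\bar s_t\,0\,s_t\cdots s_1$, omitting the $0$ if $u$ has
none. Consider the conditions
\begin{itemize}
\item[(i)] $\bar u\,u$ is noncrossing;
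\item[(i$'$)] $Qu$ is noncrossing;
\item[(ii)] if $z\neq0$, the $z$'s of $v$ all precede the $\bar z$'s, or
all follow them.
\end{itemize}

{\em The flat is noncrossing if and only if\/ {\rm(i)} and {\rm(ii)} hold.}
Two disjoint sets of vertices have disjoint convex hulls exactly when they
do not interlace, and this settles the case $z=0$. Let $z\ne0$. The hulls
of the blocks of $\pm1$ meet only in the centre exactly when the vertices
with letter $z$ lie strictly on one side of some diameter, which is~(ii).
The union of these two hulls is connected, and the hull of any other block
cuts the polygon into convex pieces. So that hull misses the union exactly
when it misses the convex hull of the union. The remaining disjointness
conditions therefore amount to~(i). The centre adds no condition: if it
lay in the hull of another block, it would also lie in that of the
opposite block.

{\em Conditions {\rm(i)} and {\rm(i$'$)} are equivalent.}
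The letters common to $u$ and $\bar u$ are those of~$Q$. Let $L$ list them
in order of first occurrence in~$u$. If (i) holds, the subwords $\bar LL$
and $\bar Lu$ are noncrossing. The first of these forces $\bar L$ to be
$L$ reversed. Hence $L$ begins with $s_1\cdots s_t$ and $\bar L=Q$, which
gives~(i$'$).

Conversely, assume (i$'$) and let $abab$ be a subword of $\bar u\,u$ with
$a\ne b$. Exchanging the two halves and negating all letters if necessary,
we may suppose that at least two of the four letters lie in the second
half. If three or four do, then $abab$ is a subword of $Qu$, since an $a$
in the first half can be replaced by the $a$ in~$Q$. If exactly two do,
then $u$ has the subwords $ab$ and $\bar a\bar b$, and all these letters
are in~$Q$. By Lemma~\ref{lem:order}, $Q$ has the subwords $ba$ and
$\bar b\bar a$. This is impossible, because negating $Q$ reverses it.

{\em Conditions {\rm(i$'$)} and {\rm(ii)} hold if and only if some
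$P\NC_Zv$ is noncrossing.}
If there is only one core, (ii) is automatic and $P\NC_Zv$ is $Qu$ up to
renaming a letter. Suppose there are two. Then (ii) says that $z$ and
$\bar z$ do not cross in $P\NC_Zv$ for one choice of~$Z$. Changing both to
$0$ turns this word into $Qu$, with the $0$ of $Q$ doubled, and destroys
no crossing between any other two letters. Nor does it introduce a
crossing into a noncrossing word. Indeed, suppose two copies of another
letter $b$ have one of $z,\bar z$ between them and one outside them. The
two letters of $Z$ are adjacent, so they lie on the same side. One of them
then has a copy on the other side, and already crosses~$b$.
\end{proof}

\subsection{Proof of the central theorem}\label{ssec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:planar} and Proposition~\ref{prop:NN} we may work with
flats instead of $x$ and~$y$. All the flats concerned are centred. Fix an
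equivalence class of centred flats, and let $w$ be the word of one member.
All members have the same~$z$. Indeed, in type~$D$ we have $z=0$ if $0$
occurs; otherwise $z$ is the nonswitching letter that first occurs at
position~$1$ if there is one, and $z=1$ if not. So all members have the
same cores and prefixes.

Let $P$ be one of these prefixes. The letters of $v$ missing from $P$ are
the nonswitching letters other than~$z$. Hence for every member $w'$ of
the class, $Pv'$ is a rearrangement of $Pv$ with the same first
occurrences. By Lemma~\ref{lem:A}, exactly one such rearrangement $Pv'$ is
nonnesting if $P=P\NN_Z$, and exactly one is noncrossing if $P=P\NC_Z$.
It does come from a member of the class. For by Lemma~\ref{lem:order} the
letters $s_1,\ldots,s_t$ first occur in $v'$ in this order, each before
its negative. So $v'$, preceded in type~$D$ by $z$, is the word of a flat
obtained from that of $w$ by permuting coordinates, and this flat is
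centred and equivalent to that of~$w$. Call the resulting words $w\NN_Z$
and $w\NC_Z$. By Propositions \ref{prop:NN} and~\ref{prop:NC}, as $Z$
varies they are the words of all the nonnesting and all the noncrossing
flats in the class.

We claim that $w\NN_Z$ and $w\NC_{Z'}$ satisfy $(*)$ if and only if
$Z=Z'$. Let $s$ be one of $s_1,\ldots,s_t$. By Lemma~\ref{lem:order},
$w\NN_Z|_s$ begins with $s\bar s$, while $w\NC_{Z'}|_s$ begins with $ss$
if $s$ is repeated. So $(*)$ always holds for~$s$. The only other letter
to which $(*)$ can apply is $z$, and it does so precisely when there are
two cores. With one core the claim is therefore proved. With two,
Lemma~\ref{lem:order} shows that the second letter of $w\NN_Z|_z$ is the
first letter of $Z$, and that the second letter of $w\NC_{Z'}|_z$ is the
last letter of~$Z'$. These differ exactly when $Z=Z'$. The same
description shows that different cores give different words on each side.

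By Lemma~\ref{lem:read}, the pairs that satisfy the conditions of the
theorem are exactly the pairs $w\NN_Z$, $w\NC_Z$, over all classes and
cores. This gives existence and uniqueness in both directions, and hence a
bijection. The two flats in a pair differ by a permutation of the
coordinates, which lies in~$W$, so they have the same type.
\end{proof}

The last step applies equally to those orbits of $D_n$ that block sizes
do not distinguish, such as the orbits of $\{e_2-e_1,e_4-e_3\}^\perp$ and
$\{e_2+e_1,e_4-e_3\}^\perp$ in~$D_4$.

\begin{thebibliography}{99}

\bibitem{AST}
D.~Armstrong, C.~Stump and H.~Thomas, {\em A uniform bijection between
nonnesting and noncrossing partitions}, Trans. Amer. Math. Soc. {\bf 365}
(2013), 4121--4151.

\bibitem{Ath}
C.~A. Athanasiadis, {\em On noncrossing and nonnesting partitions for
classical reflection groups}, Electron. J. Combin. {\bf 5} (1998), R42.

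\bibitem{AR}
C.~A. Athanasiadis and V.~Reiner, {\em Noncrossing partitions for the
group $D_n$}, SIAM J. Discrete Math. {\bf 18} (2004), 397--417.

\bibitem{Bessis}
D.~Bessis, {\em The dual braid monoid}, Ann. Sci. \'Ecole Norm. Sup. (4)
{\bf 36} (2003), 647--683.

\bibitem{Biane}
P.~Biane, {\em Some properties of crossings and partitions}, Discrete
Math. {\bf 175} (1997), 41--53.

\bibitem{BW}
T.~Brady and C.~Watt, {\em $K(\pi,1)$'s for Artin groups of finite type},
Geom. Dedicata {\bf 94} (2002), 225--250.

\bibitem{CM}
A.~Conflitti and R.~Mamede, {\em On noncrossing and nonnesting partitions
of type $D$}, arXiv:0905.4371.

\bibitem{FI}
A.~Fink and B.~Iriarte Giraldo, {\em A bijection between noncrossing and
nonnesting partitions for classical reflection groups}, arXiv:0810.2613;
published as {\em Bijections between noncrossing and nonnesting partitions
for classical reflection groups}, Port. Math. {\bf 67} (2010), 369--401.

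\bibitem{Kim}
J.~S. Kim, {\em New interpretations for noncrossing partitions of
classical types}, J. Combin. Theory Ser.~A {\bf 118} (2011), 1168--1189.

\bibitem{Kreweras}
G.~Kreweras, {\em Sur les partitions non crois\'ees d'un cycle}, Discrete
Math. {\bf 1} (1972), 333--350.

\bibitem{Mamede}
R.~Mamede, {\em A bijection between noncrossing and nonnesting partitions
of types $A$, $B$ and $C$}, Contrib. Discrete Math. {\bf 6} (2011), no.~2,
70--90.

\bibitem{Reading}
N.~Reading, {\em Noncrossing partitions, clusters and the Coxeter plane},
S\'em. Lothar. Combin. {\bf 63} (2010), B63b.

\bibitem{Reiner}
V.~Reiner, {\em Non-crossing partitions for classical reflection groups},
Discrete Math. {\bf 177} (1997), 195--222.

\bibitem{RS}
M.~Rubey and C.~Stump, {\em Crossings and nestings in set partitions of
classical types}, Electron. J. Combin. {\bf 17} (2010), R120.

\end{thebibliography}

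\end{document}
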